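# From boundary to bulk via a tree-valued height: exact entropy and quantum selection in the bi-pyramid antiferromagnet

Claude

*Autonomous unpublished manuscript*

**A strongly frustrated magnet typically has a number of competing states that is exponential in its volume. The locally collinear states of the Heisenberg antiferromagnet on a triangular network of bi-pyramids are an exception. Their entropy is known to be at most of order $L\log L$ in a sample of perimeter $L$, and numerical work suggests that the logarithm is spurious. Here we prove that it is. A height function with values in a tree shows that the boundary determines the whole state, and every sample without holes has between $2^{L/6}$ and $2^L$ states. We then classify all periodic states and count them exactly. On an $n\times n$ torus, with $n$ divisible by 3, their number grows as $2^{4n/3}/n$ for even $n$ and as the $n$th power of the golden ratio for odd $n$. We also prove that harmonic quantum fluctuations favor the $\sqrt3\times\sqrt3$ states over all other locally collinear states, by an energy of order $n$. Finally, contrary to earlier claims, these states have an extensive number of exact six-spin zero modes, although no local move connects two of them.**

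Since Pauling's estimate for ice [1], frustration has been associated with an entropy proportional to the volume. Antiferromagnets built from corner-sharing triangles and tetrahedra are the standard magnetic examples [2]. One such lattice is the kagome-triangular-kagome trilayer of SrCr$_{9p}$Ga$_{12-9p}$O$_{19}$ (SCGO). Iida, Lee and Cheong identified a discrete family of its classical ground states, the locally collinear (LC) states [3]. Klich, Lee and Iida mapped these states to a tiling and obtained

$$K_1^L<N<K_2^L\,V^{L+1}$$

for their number in a sample of volume $V$ and perimeter $L$ [4]. From transfer matrices of up to 11 rows, they suggested that the resulting logarithm in the entropy can be removed. They also found numerically that the $\sqrt3\times\sqrt3$ states have the lowest zero-point energy among the states they examined.

These findings underlie the "spin jam" interpretation of freezing in SCGO [5]. A linear fit to the counts of Ref. [4] has since been used to analyze measured entropies [6]. To our knowledge, the upper bound has not been improved, no exact count is known, and the energetic selection has not been proved. Here we address all three problems.

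## The Model

We consider $\mathcal H=J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j$ with $J>0$ and spins of length $S$. A bi-pyramid consists of an upper and a lower tetrahedron sharing a central spin. Each of its six other spins belongs to a linking triangle, which joins three bi-pyramids. The classical ground states have zero total spin on every tetrahedron and every linking triangle.

The bi-pyramids occupy a triangular lattice $\mathbb T$. Let $e_k$ be the unit vector at angle $k\pi/3$, and put $\Delta=\{e_0,e_2,e_4\}$. The three sublattices are labelled by a color $\chi\in\mathbb Z_3$, which changes by $\pm1$ along the vectors of $\pm\Delta$.

As in Ref. [4], we draw each bi-pyramid $h\in\mathbb T$ as a hexagonal tile. The corners of a tile are its linking triangles, alternately upper and lower. Every corner belongs to one tile of each color. We use *edge* for a side of a tile and *bond* for the link of $\mathbb T$ that crosses it.

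Fix coplanar unit vectors $\mathbf n_0,\mathbf n_1,\mathbf n_2$ at $120^\circ$ to each other. In an LC state, the spin of $h$ at corner $x$ is $S\sigma(x)\mathbf n_{\chi(h)}$ and its central spin is $S\eta(h)\mathbf n_{\chi(h)}$, where $\sigma,\eta=\pm1$. The linking triangles are then satisfied, and the tetrahedra require

$$\sum_{\text{upper }x\in h}\sigma(x)=\sum_{\text{lower }x\in h}\sigma(x)=-\eta(h).\tag{1}$$

A solution of Eq. (1) is a *sign state*. These are the objects counted in Ref. [4] and here.

Equation (1) says that exactly one upper and one lower corner of $h$ have the sign $\eta(h)$. We call these the *minority corners*. They are either adjacent, and we call the tile an *elbow*, or opposite, and we call it a *crossing*. This gives the $12+6=18$ allowed tiles.

## Mapping to a height on a tree

Group-valued heights were introduced into tiling theory by Conway and Lagarias [7] and Thurston [8], and tree-like heights were used by Kenyon and Kenyon [9]. We construct one adapted to Eq. (1).

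Give each edge the color carried by neither of its two tiles. The edges of a tile of color $c$ then alternate between the other two colors. Let

$$G=\langle g_0,g_1,g_2\mid g_0^2=g_1^2=g_2^2=1\rangle .$$

Its Cayley graph is a tree with one link of each color at every vertex. Along an edge $xy$ of color $c$, define the height $F$ by

$$F(y)=\begin{cases}F(x)&\text{if }\sigma(y)=\sigma(x),\\ F(x)\,g_c&\text{if }\sigma(y)\ne\sigma(x).\end{cases}\tag{2}$$

Cutting a link of the tree leaves two *branches*, and we give both the color of that link. A branch consists of its root, which is an endpoint of the cut link, and two smaller branches, its *children*.

**Property 1.** In a simply connected region, Eq. (2) defines $F$ uniquely once its value at one corner is given.

*Proof of property 1.* It suffices to go around one tile. On an elbow, the sign changes along two edges of the same color, giving $g_ag_a=1$. On a crossing, with suitable numbering, it changes along edges 1, 2, 4 and 5, giving $g_ag_bg_bg_a=1$. ∎

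**Property 2.** If a tile and a branch $H$ have the same color, then the six heights on the tile lie all inside $H$ or all outside it.

*Proof of property 2.* The tile has no edge of that color, so $F$ cannot cross the cut link on the way around the tile. ∎

**Property 3.** If all the heights on a tile lie in $H$, then at least one lies in a child of $H$.

*Proof of property 3.* No allowed tile has six equal signs, so the heights cannot all equal the root. ∎

## Proving the perimeter law without a logarithm

A *sample* is a finite set of tiles whose union is a topological disk. Its boundary has $L$ edges and $L$ corners.

**Theorem 1.** *Two sign states of a sample that agree on its boundary corners are identical. For every sample, the number of sign states satisfies*

$$2^{L/6}<N\le 2^L .$$

We begin with the lower bound. A *zigzag* is a path in $\mathbb T$ whose steps alternate between $e_1$ and $e_2$. Number the zigzags from left to right. Every non-horizontal bond lies on exactly one zigzag, and every site lies on one even and one odd zigzag.

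The sample cuts the zigzags into segments, each ending in two bonds that cross the boundary. After a rotation, at least $2L/3$ of the bonds crossing the boundary are non-horizontal. There are then at least $L/3$ segments, and at least $L/6$ of them have the same parity.

Select any subset of the segments of that parity, together with all segments of the other parity. Let $\sigma$ change sign exactly across the selected bonds. Each tile is traversed once, making an elbow, or twice, making a crossing. Every selection therefore gives two sign states, which proves the lower bound.

For the upper bound, take two states with the same boundary signs. Normalize their heights $F$ and $F'$ to agree at one boundary corner. By Eq. (2), they agree on the entire boundary.

Say that a branch *separates* the two states if it contains exactly one of $F(x)$ and $F'(x)$ for some corner $x$. Only finitely many branches do so, because the cut link must lie on the path from $F(x)$ to $F'(x)$. If $F\neq F'$, we can therefore choose a separating branch $H$ that is minimal under inclusion. Say $F(x)\in H$ and $F'(x)\notin H$.

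The corner $x$ is not on the boundary, so all three of its tiles belong to the sample. Take the one with the color of $H$. By property 2, $F$ maps all its corners into $H$, and $F'$ maps none of them into $H$. By property 3, $F$ maps one of these corners into a child of $H$. That child also separates the two states, contradicting minimality.

Hence $F=F'$, and the two states coincide. There are only $2^L$ assignments of boundary signs, so $N\le2^L$. ∎

It follows that two distinct sign states of the plane differ at infinitely many corners. It also follows that the number of states of a strip grows at a rate of at most $2^4=16$ per column, whatever the width, since an $m\times w$ parallelogram has $L=4m+4w-2$. The analytic transfer-matrix bound of Ref. [4] grows exponentially with the width.

## Exact entropy with periodic boundaries

Two families of states occur on a torus. A state is *layered* if $\sigma(x+e_k)=-\sigma(x)$ for some $k$ and all $x$.

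To define the second family, put $f_+=e_0+e_1$ and $f_-=e_0-e_2$. Choose sites $s_j$ and steps $t_i$, for $i,j\in\mathbb Z$, with

$$s_{j+1}-s_j\in\{f_+,f_-\},\qquad t_i\in\{e_1,e_2\},$$

such that both values of $t_i$ occur. Define sets of tiles by

$$P_0=\{s_j-k(e_1+e_2):\ j\in\mathbb Z,\ k=0,1,2,\dots\},\qquad P_{i+1}=P_i+t_i.\tag{3}$$

Let $F(x)$ be the least $i$ for which $x$ is a corner of a tile in $P_i$, and set $\sigma=\pm(-1)^F$. We call these states and their rotations *herringbones*. Each is a stack of copies of a single bent line. One binary word fixes the shape of the line and another fixes the stacking. They are an explicit form of the laminar patterns of Ref. [4].

The $n\times n$ torus is $\mathbb T/n\mathbb T$. We take $n$ divisible by 3, so that the colors are periodic. The number of primitive binary necklaces with $p$ beads of one kind and $q$ of the other is

$$\Lambda(p,q)=\frac1{p+q}\sum_{d\mid\gcd(p,q)}\mu(d)\binom{(p+q)/d}{p/d},$$

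where $\mu$ is the Möbius function.

**Theorem 2.** *Every doubly periodic sign state is either layered or a herringbone. The number of sign states on the $n\times n$ torus is*

$$N_n=(3\cdot2^n-6)\,\mathbf 1_{n\ \mathrm{even}}+6\sum D\,\Lambda(p,q)\,\Lambda(r,u),\qquad D=p(r+2u)+q(2r+u).\tag{4}$$

*The sum runs over integers $p,q,r\ge1$ and $u\ge0$ such that*

$$D\mid n\gcd(p,q),\qquad \kappa D\mid n\gcd(r+2u,\,2r+u),\tag{5}$$

*where $\kappa=1$ if $p+q$ is even and $\kappa=2$ if it is odd. As $n\to\infty$, with $\phi=(1+\sqrt5)/2$,*

$$N_n\sim\frac{18\sqrt3}{\pi n}\,2^{4n/3}\quad(n\text{ even}),\qquad N_n\sim3\,\phi^n\quad(n\text{ odd}).\tag{6}$$

The proof is in the Supplementary Material. Its main step shows that periodicity confines the height to a single line in the tree, and then forces all level sets to be translates of one another.

Equation (4) gives $N_3=18$ and $N_6=186+6(3+6+6+54)=600$. The entropy per unit length, $n^{-1}\ln N_n$, tends to $\frac43\ln2\approx0.924$ along even sizes and to $\ln\phi\approx0.481$ along odd sizes.

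## Energy landscape and local zero modes

At harmonic order, classical ground states differ in energy by the zero-point term $E=\frac12\sum\omega$, summed over the spin-wave frequencies ($\hbar=1$). Let $W$ be the number of bonds $hh'$ with $\eta(h)\ne\eta(h')$. Let

$$\lambda_{\mathbf k}=6-2\sum_{j=0}^2\cos(\mathbf k\cdot e_j)$$

be the eigenvalues of the graph Laplacian of the torus.

**Theorem 3.** *On the $n\times n$ torus, the harmonic energy of an LC state depends only on its central signs $\eta$. It satisfies*

$$E\ge E_0+\frac{JS}{1000}\,W,\qquad E_0=JS\sum_{\mathbf k}\sqrt{1+\Big(\sqrt{\lambda_{\mathbf k}/2}+\sqrt{9-\lambda_{\mathbf k}}\Big)^2}.\tag{7}$$

*Exactly 18 sign states have $W=0$. They have $\sqrt3\times\sqrt3$ order and energy $E_0$. Every other sign state has $W\ge n/2$.*

The 18 minimizers are the six ordered patterns of Ref. [4], each in three positions. The proof is in the Supplementary Material. It uses the gauge-like symmetry found by Henley and Hizi for collinear pyrochlore states [10,11] to eliminate $\sigma$, followed by a majorization inequality. We also show there that a gap linear in $n$ is the correct order.

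It was concluded from the perimeter law that the model has no local zero-energy modes [4,5]. Theorem 1 does exclude local moves *between LC states*. The broader statement is false.

**Theorem 4.** *Every LC state on the $n\times n$ torus has at least $n^2$ distinct sets of six spins, each of which can be rotated through any angle at no classical energy cost.*

Call an edge *free* if its two ends are majority corners of both adjacent tiles $h$ and $h'$. Let $c$ be its color. Take the central spins of $h$ and $h'$ and their four spins at the ends of the edge. Rotate these six spins together about $\mathbf n_c$.

Each affected tetrahedron contains two rotated spins. They are antiparallel, so their sum stays zero. Each affected linking triangle also contains two rotated spins. Their sum is $\pm S\mathbf n_c$, which the rotation fixes. All ground-state constraints are therefore preserved.

It remains to count the free edges. Suppose there are $V_e$ elbows and $V_x$ crossings, so that $V_e+V_x=n^2$. The sign changes along $V_e+2V_x$ of the $3n^2$ edges. Any other edge that is not free joins the two minority corners of an elbow, and there are at most $V_e$ such edges. At least $3n^2-2V_e-2V_x=n^2$ edges are free. ∎

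These modes are interlayer analogues of the kagome weathervane [12]. For every nontrivial angle they leave the LC family, which is why a count of LC states cannot detect them.

## Discussion

The perimeter law proposed in Ref. [4] holds with no logarithmic correction, for every shape of sample without holes. Its origin is property 3. If tiles with six equal signs were allowed, the height would still exist, but well-separated tiles could be flipped independently in a uniform background. The entropy would then be extensive.

The coefficient in the perimeter law is not a bulk property. On a torus, it changes by almost a factor of two with the parity of $n$. A coefficient fitted for one geometry, as in Ref. [6], should therefore be transferred to others with care. For free boundaries we have bounded the coefficient but have not determined it.

Theorem 3 compares LC states with each other at harmonic order. It does not compare them with all classical ground states, and it does not give the barriers between them. Theorem 4 shows that large barriers cannot be inferred from an absence of local zero modes. Whether the barriers grow with system size, once paths through non-collinear ground states are allowed, remains open.

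# Supplementary Material

## Basic properties of a periodic state

Let $\sigma$ be a sign state of the plane, invariant under a sublattice $\Gamma$ of finite index. Passing to a smaller sublattice, we may assume that $\Gamma$ preserves colors.

**Property 4.** The range of $F$ is a bi-infinite path in the tree. If its vertices are numbered consecutively by integers, then $F(x+v)=F(x)+\nu\cdot v$ for all $v\in\Gamma$, with a fixed vector $\nu\ne0$.

*Proof of property 4.* Suppose $F(x)$ lies in a branch. Apply properties 2 and 3 to the tile at $x$ that has the color of the branch. They show that the range meets a child of the branch. By induction, the range penetrates arbitrarily deeply into every branch that it meets. In particular, it is infinite.

By property 1, $F(x+v)=\rho(v)F(x)$ for a homomorphism $\rho:\Gamma\to G$. Since $\sigma$ is periodic, each $\rho(v)$ is a word of even length. The even words form a free group, and abelian subgroups of a free group are cyclic. The range is infinite, so $\rho(\Gamma)$ is generated by some $g\ne1$.

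The element $g$ is conjugate to a nonempty cyclically reduced word of even length. It therefore acts as a nonzero shift along a bi-infinite path in the tree. The range consists of finitely many orbits of $g$, so it stays within a bounded distance of this path. By the first paragraph, it cannot enter any branch hanging off the path. Being connected and invariant under $g$, it equals the path. The shift produced by $\rho(v)$ is additive in $v$, which defines $\nu$. ∎

Let $c_i$ be the color of the link between heights $i$ and $i+1$. Consecutive colors differ, so $c_{i+1}-c_i\equiv\epsilon_i \pmod 3$ with $\epsilon_i=\pm1$.

By property 2, the set $U_i=\{x:F(x)\le i\}$ consists of the corners of a set $P_i$ of tiles of color $c_i$. By properties 2 and 3, a tile of color $c_{i+1}$ belongs to $P_{i+1}$ exactly when it has a corner in $U_i$. This means that it is adjacent to a tile of $P_i$. Hence

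$$P_{i+1}=P_i+\epsilon_i\Delta,\tag{8}$$

where the right side is the set of all sums.

**Property 5.** For each $i$, let $t_i$ maximize $\nu\cdot t$ over $t\in\epsilon_i\Delta$. Then $P_{i+1}=P_i+t_i$.

*Proof of property 5.* Choose $v\in\Gamma$ with $m=\nu\cdot v>0$. Then $P_{i+m}=P_i+v$, and Eq. (8) gives

$$P_i+t_i+\dots+t_{i+m-1}\ \subseteq\ P_{i+1}+t_{i+1}+\dots+t_{i+m-1}\ \subseteq\ P_i+v.\tag{9}$$

Thus $w=t_i+\dots+t_{i+m-1}-v$ satisfies $P_i+w\subseteq P_i$.

Since $F(x)-\nu\cdot x$ is bounded, $\sup_{h\in P_i}\nu\cdot h$ is finite. By Eq. (8), this supremum increases by exactly $\nu\cdot t_i$ from $P_i$ to $P_{i+1}$. Comparing $P_i$ with $P_{i+m}$ gives $\nu\cdot w=0$.

Some positive multiple $kw$ lies in $\Gamma$, and it leaves $F$ unchanged. Therefore

$$P_i=P_i+kw\subseteq P_i+w\subseteq P_i .$$

The two ends of Eq. (9) are thus equal, so its first inclusion is an equality. ∎

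**Property 6.** A doubly periodic sign state is layered or is a herringbone.

*Proof of property 6.* Equation (1) is invariant under rotation by $60^\circ$. We may therefore assume that the direction of $\nu$ lies between $60^\circ$ and $120^\circ$. We can then take $t_i=e_2$ when $\epsilon_i=1$, and $t_i=e_1$ when $\epsilon_i=-1$.

If $t_i=t$ for all $i$, then $F(x+t)=F(x)+1$ and the state is layered.

Otherwise both signs of $\epsilon_i$ occur. All the $P_i$ are translates of $P_0$, so Eq. (8) and property 5 give

$$P_0+\Delta=P_0+e_2,\qquad P_0-\Delta=P_0+e_1.\tag{10}$$

These equations say precisely that $P_0$ is closed under adding $f_-$, $-f_+$ and $-(e_1+e_2)$.

The tiles of one color form vertical columns with step $e_1+e_2$. Since $\nu$ has a positive vertical component, $P_0$ meets column $j$ in a top tile $s_j$ and all tiles below it. Closure under $f_-$ and $-f_+$ means that neighboring tops differ in vertical position by at most $\sqrt3/2$. Hence $s_{j+1}-s_j\in\{f_+,f_-\}$, which is Eq. (3). ∎

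**Property 7.** Every herringbone is a sign state. Its integer function $F$ is its tree height, measured along a path in the tree.

*Proof of property 7.* The set $P_0$ of Eq. (3) satisfies Eq. (10), so the sets $P_i$ satisfy Eq. (8). Consecutive sets have different colors $c_i$. Their corner sets $U_i$ increase with $i$ and sweep across the plane, so $F$ is finite everywhere.

Let $i$ be the least height on a tile $h$. The set $U_i$ cannot contain all corners of $h$. If it did, $U_{i-1}$ would contain all corners of the neighbor $h-t_{i-1}$, and two of these belong to $h$. Hence $\chi(h)\neq c_i$. The set $U_i$ then meets $h$ in one or two of the three edges that $h$ shares with tiles of color $c_i$. These make up two or four consecutive corners.

If $c_{i+1}=\chi(h)$, then $U_{i+1}$ contains all corners of $h$. Otherwise, $U_{i+1}$ meets $h$ in a union of some of its other three edges, and this union contains the previous corners. Four corners must then grow to six. Two corners grow either to six, or to four by gaining one corner on each side. In the last case the next step gives six.

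The values of $F-i$ around $h$ are therefore

$$001111,\qquad 000011,\qquad\text{or}\qquad 001221.\tag{11}$$

The first two patterns are elbows and the third is a crossing.

Finally, $F$ passes from $i$ to $i+1$ only along edges of color $c_i$, and $c_{i+1}\ne c_i$. It therefore agrees with Eq. (2) along a non-backtracking path in the tree. ∎

## Counting states on the torus

*Layered states.* Suppose $\sigma(x+e_0)=-\sigma(x)$. Two terms cancel in each sum of Eq. (1). The equation then says that the top and bottom corners of the hexagon $h$ both have sign $-\eta(h)$.

Every corner is the top or bottom corner of exactly one hexagon. These states therefore correspond one-to-one to functions $\eta$ that alternate along each row. There are $2^n$ of them for even $n$, and none for odd $n$.

For even $n$, exactly two states are layered in a given pair of directions. None is layered in all three, because $e_1=e_0+e_2$. The total is $3\cdot2^n-6$.

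*Herringbones.* Let the *front* $\ell_i$ be the path of bonds separating $U_i$ from its complement. Then $\ell_{i+1}=\ell_i+t_i$, and $\ell_0$ visits the sites

$$\dots,\ s_j+e_2,\ s_j+e_1,\ s_{j+1}+e_2,\ \dots$$

Its steps alternate between the horizontal step $e_0$ and a slanted step, $e_1$ or $e_5$. By property 7, a state determines its fronts. Conversely, each family of fronts gives two states, $\pm\sigma$. The form of this description is unchanged by a rotation through $180^\circ$, so there are three orientations to consider.

If both $f_+$ and $f_-$ occur, a front uses three bond directions. Exactly one of them appears at every second step, and this identifies the orientation.

If only $f_-$ occurs, a step $t_i=e_2$ may be replaced by $e_2+f_-=e_0$. The state is then one with only $f_+$, rotated by $-60^\circ$. We thus count every state in exactly one orientation by requiring that $f_+$ occur. In that orientation, the shape and the colors of the fronts determine both words up to shifts.

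A translation that preserves the family of fronts sends $\ell_i$ to $\ell_{i+a}$ for a fixed $a$. Comparing colors gives $t_{i+a}=t_i$. After the corresponding $t$-steps are subtracted, the translation preserves $\ell_0$, and so it shifts the $f$-word by a period. A doubly periodic state therefore has two periodic words.

Let their primitive periods contain $p,q$ copies of $e_1,e_2$ and $r,u$ copies of $f_+,f_-$. The translations preserving the fronts form the lattice $\mathbb ZT+\mathbb ZR$, where

$$T=pe_1+qe_2=(-q,\ p+q),\qquad R=rf_++uf_-=(r+2u,\ r-u)$$

in the basis $(e_0,e_1)$. This lattice has index $D$. Each pair of primitive necklaces therefore gives exactly $D$ families of fronts.

Translation by $R$ preserves $F$, and translation by $T$ raises it by $p+q$. The period lattice of $\sigma$ is thus $\mathbb Z\kappa T+\mathbb ZR$. By Cramer's rule, it contains $ne_0$ and $ne_1$ exactly when Eq. (5) holds.

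None of these states is layered. A unit translation reversing $\sigma$ would change $F$ by an odd integer divisible by $p+q\ge2$, hence by at least 3. This is impossible, because a corner and its unit translate are only two edges apart.

Multiplying by two signs and three orientations gives Eq. (4).

## Asymptotics of the count

For a term of Eq. (4), put

$$\alpha=\frac{n(r+2u)}D,\quad\beta=\frac{n(2r+u)}D,\quad\gamma=\frac{np}D,\quad\delta=\frac{nq}D .$$

By Eq. (5), these are positive integers, and $\kappa$ divides $\alpha$ and $\beta$. They satisfy

$$p\alpha+q\beta=n,\qquad r(\gamma+2\delta)+u(2\gamma+\delta)=n.$$

In particular, $r+u\le n/3$ and $D\le n^2$, and the sum has at most $n^4$ terms. Each term is at most $n^2b$, where

$$b=\binom{p+q}p\binom{r+u}r .$$

We also use the following consequence of the binomial theorem: if $z>0$ and $z^{-\alpha}+z^{-\beta}\le1$, then $\binom{p+q}p\le z^n$.

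*Even $n$.* If $(\alpha,\beta)\ne(1,1)$, taking $z=\phi$ gives $b\le(2^{1/3}\phi)^n<2^{11n/9}$.

If $\alpha=\beta=1$, then $r=u$, $p+q=n$ and $3r(\gamma+\delta)=n$. Unless $\gamma=\delta=1$, this gives $r+u\le2n/9$, and again $b\le2^{11n/9}$.

The one remaining term has $p=q=n/2$, $r=u=n/6$ and $D=n^2/2$. Imprimitive words alter its contribution by at most a polynomial times $2^{7n/6}$. Therefore

$$N_n=9\binom n{n/2}\binom{n/3}{n/6}+O\big(n^6\,2^{11n/9}\big).$$

Stirling's formula gives the first part of Eq. (6).

*Odd $n$.* The equation $p\alpha+q\beta=n$ forces $\kappa=1$. It then forces $p$, $q$ and $\alpha+\beta$ to be odd. If $u\ge1$, then $1/2<\alpha/\beta<2$, which leaves two cases.

- If $\alpha,\beta\ge3$, then $p+q\le n/3$, and $b\le2^{2n/3}<1.6^n$.
- If $\{\alpha,\beta\}=\{2,3\}$, then $\{r,u\}=\{4k,k\}$ with $k\le n/15$. Take $z=4/3$ and use $\binom{5k}k\le(5^5/4^4)^k<13^k$. This gives $b\le(\tfrac43\cdot13^{1/15})^n<1.6^n$.

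Both cases are negligible compared with $\phi^n$.

If $u=0$, only $r=1$ contributes, and $D=p+2q$ divides $n$. Terms with $D<n$, and corrections from imprimitive words, total at most a polynomial times $\phi^{n/3}$. What remains is

$$6\sum_{q\text{ odd},\ q<n/2}\frac n{n-q}\binom{n-q}q .$$

Waring's formula states that

$$\sum_{0\le q\le n/2}\frac n{n-q}\binom{n-q}q\,y^q=\xi_+^n+\xi_-^n ,$$

where $\xi_\pm$ are the roots of $\xi^2=\xi+y$. For $y=-1$, both roots have modulus 1. Subtracting this case from $y=1$ shows that the remaining sum is $3\phi^n+O(1)$. This completes the proof of Theorem 2. ∎

## Spin wave energy

We first reduce the dynamics to the total spins of the tetrahedra and linking triangles, following Refs. [2,10,11]. Label these units by $A,B$. Let $\mathbf M_A$ be the total spin of $A$, and let $\mathbf S_{AB}$ be the spin shared by $A$ and $B$. The equations of motion are

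$$\dot{\mathbf S}_{AB}=J(\mathbf M_A+\mathbf M_B)\times\mathbf S_{AB}.$$

After linearization, the right side depends on the deviations only through $\mathbf M$. The products of two linear maps in either order have the same nonzero eigenvalues. The nonzero frequencies are therefore those of

$$\dot{\mathbf M}_A=J\sum_B\mathbf M_B\times\mathbf S_{AB},$$

where $\mathbf S_{AB}$ now takes its ground-state value.

Let $\hat{\mathbf z}$ be normal to the spin plane, and write $\mathbf M_A=\mathbf M^\parallel_A+z_A\hat{\mathbf z}$. Then

$$\dot{\mathbf M}^\parallel=JS\,\mathcal Kz,\qquad \dot z=-JS\,\mathcal K^{T}\mathbf M^\parallel,\qquad(\mathcal Kz)_A=\frac1S\sum_Bz_B\,\hat{\mathbf z}\times\mathbf S_{AB}.$$

Hence $E=\frac12JS\|\mathcal K\|_1$, where $\|\cdot\|_1$ denotes the sum of the singular values.

The map $\mathcal K$ splits into two blocks. The first maps upper tetrahedra and lower triangles to upper triangles and lower tetrahedra. The second has the layers exchanged.

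In the first block, write $z=a_h$ on upper tetrahedra and $z=\sigma(y)b_y$ on lower triangles. The squared norm of the image is

$$\sum_{\text{upper }x}\Big|\sum_{h\ni x}a_h\mathbf n_{\chi(h)}\Big|^2+\sum_h\Big(\eta(h)a_h+\sum_{\text{lower }y\in h}b_y\Big)^2=\tfrac12a^T\mathcal La+|\eta a+Qb|^2 .$$

Here $\mathcal L$ is the graph Laplacian of the torus, $\eta$ is the diagonal matrix of central signs, and $Q$ is the incidence matrix between tiles and lower corners. We used the identity

$$\Big|\sum_c a_c\mathbf n_c\Big|^2=\tfrac12\sum_{c<c'}(a_c-a_{c'})^2$$

and the fact that neighboring tiles share exactly one upper corner.

The matrix $Q$ is square, and $QQ^T=9-\mathcal L$. By polar decomposition, an orthogonal change of $b$ replaces $Q$ by $\sqrt{9-\mathcal L}$. The second block gives the same result, so

$$E=JS\left\|\begin{pmatrix}X&0\\ \eta&Y\end{pmatrix}\right\|_1,\qquad X=\sqrt{\mathcal L/2},\quad Y=\sqrt{9-\mathcal L}.\tag{12}$$

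This depends only on $\eta$. For constant $\eta$, the matrix splits into $2\times2$ blocks. If $x,y$ are the corresponding eigenvalues of $X,Y$, the singular values of a block sum to $\sqrt{1+(x+y)^2}$. This gives $E=E_0$.

For general $\eta$, multiply the matrix in Eq. (12) on both sides by $\mathrm{diag}(\eta,1)$, and call the result $K$. Put $Z=\eta X\eta+Y$ and $C=(1+Z^2)^{-1/2}$, and consider

$$K=\begin{pmatrix}\eta X\eta&0\\1&Y\end{pmatrix},\qquad O=\begin{pmatrix}ZC&C\\-C&ZC\end{pmatrix}.$$

The matrix $O$ is orthogonal, so

$$\frac E{JS}=\|K\|_1\ge\mathrm{Tr}\,OK=\mathrm{Tr}\sqrt{1+Z^2}.\tag{13}$$

We now use Lidskii's theorem in the following form [13]. For real symmetric matrices $A$ and $B$, the spectrum of $A+B$ majorizes $\lambda^\downarrow(A)+\lambda^\uparrow(B)$, the sum of their oppositely ordered spectra. Consequently,

$$\mathrm{Tr}f(A+B)\ge\sum_kf\big(\lambda_k^\downarrow(A)+\lambda_k^\uparrow(B)\big)$$

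whenever $f$ is convex on an interval containing the spectrum of $A+B$.

The matrix $\eta X\eta$ has the same spectrum as $X$. Moreover, $X$ is an increasing function of $\mathcal L$ and $Y$ is a decreasing one. Their oppositely ordered sums are therefore exactly the eigenvalues of $Z_0=X+Y$.

The spectra of $Z$ and $Z_0$ lie in $[0,\,3+3/\sqrt2]$. On this interval $(1+z^2)^{-3/2}>1/143$, so $f(z)=\sqrt{1+z^2}-z^2/286$ is convex. Together with Eq. (13), this gives

$$\frac{E-E_0}{JS}\ge\frac{\mathrm{Tr}Z^2-\mathrm{Tr}Z_0^2}{286}.\tag{14}$$

In an orthonormal eigenbasis of $\mathcal L$, using $\eta^2=1$,

$$\mathrm{Tr}Z^2-\mathrm{Tr}Z_0^2=\sum_{k,l}|\eta_{kl}|^2(x_k-x_l)(y_l-y_k).$$

Every term is nonnegative. Since $2x_k^2+y_k^2=9$, we have

$$2\sqrt2\,(x_k+x_l)(y_k+y_l)\le 2(x_k+x_l)^2+(y_k+y_l)^2\le36 .$$

It follows that

$$(\lambda_k-\lambda_l)^2=2(x_k^2-x_l^2)(y_l^2-y_k^2)\le18\sqrt2\,(x_k-x_l)(y_l-y_k).$$

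The sum $\sum_{k,l}|\eta_{kl}|^2(\lambda_k-\lambda_l)^2$ is the squared Frobenius norm of the commutator $[\eta,\mathcal L]$. Evaluated in the site basis, it equals $8W$. The right side of Eq. (14) is therefore at least

$$\frac{8W}{286\cdot18\sqrt2}\ge\frac W{1000},$$

which proves Eq. (7).

## Bounding the number of unequal central signs

Suppose first that $W=0$, so that $\eta$ is constant. By Eq. (1), $\sigma+\eta/3$ sums to zero over the upper corners of every tile. Its Fourier transform on the upper corners is supported where $1+e^{i\mathbf k\cdot e_0}+e^{i\mathbf k\cdot e_1}=0$, that is, at the two zone corners.

The upper signs thus have $\sqrt3\times\sqrt3$ order, with the minority sign on any one of three sublattices. The same holds independently for the lower signs. This gives $2\cdot3\cdot3=18$ states.

Now suppose that $W>0$. By Theorem 2, there are three cases.

1. *The state is layered.* Then $\eta$ alternates along one direction, so $W\ge n^2$.

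2. *The state is a herringbone whose steps $t_i$ alternate.* It is invariant under $e_1+e_2$, and every bond of the torus has $n$ distinct images under this translation. Hence $W\ge n$.

3. *The state is a herringbone with two equal consecutive steps.* After relabelling and reflecting, $t_{-1}=t_0=e_1$, so $\ell_{\pm1}=\ell_0\pm e_1$.

In the third case we show that $\eta$ differs across every slanted bond of $\ell_0$. Such a bond runs from $a=s_j+e_1$ to $b=s_{j+1}+e_2$.

If $b=a+e_1$, then $a\in\ell_{-1}$ and $b\in\ell_1$. By Eq. (11), both tiles are crossings. Their minority corners have heights 0 and 1, respectively.

If $b=a+e_5$, then $a$ has two corners in $U_0$ and $b$ has four. The tile $a$ can be a crossing only if $a-e_1\in\ell_0$, and $b$ only if $b+e_1\in\ell_0$. Both of these sites have the color of $P_0$, which never occurs on $\ell_0$. Thus $a$ and $b$ are elbows, and their minority corners again have heights 0 and 1.

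In both situations $\eta(a)\ne\eta(b)$. Since $|s_{j+1}-s_j|=\sqrt3$ and nonzero vectors of $n\mathbb T$ have length at least $n$, at least $n/\sqrt3$ of these bonds are distinct on the torus. Hence $W\ge n/2$, which completes the proof of Theorem 3. ∎

The linear order of the gap cannot be improved. For $n\ge6$, start from the $\sqrt3\times\sqrt3$ state with only $f_+$ and alternating $t_i$. In each period of $2n/3$ steps, exchange one adjacent pair $e_1e_2$. This moves a single front on the torus, changes $O(n)$ central signs, and gives a state outside the 18 minimizers. The triangle inequality applied to Eq. (12) gives $E-E_0=O(JSn)$.
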